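# Uniqueness and non-uniqueness of invariant laminations for automorphisms of handlebodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho and Oertel asked whether the tight invariant laminations of an irreducible handlebody automorphism are unique in any sense. We prove that they are unique up to measure equivalence if all powers of the automorphism are irreducible and its outer action on the fundamental group has infinite order. In this case they satisfy the exact analogue of Thurston's asymptotic formula for intersection numbers. For every irreducible automorphism there are only finitely many equivalence classes, and each determines the automorphism up to powers. Finally, uniqueness fails in general: we construct an automorphism, all of whose powers are irreducible, with two inequivalent and non-isotopic tight laminations.

## 1. Introduction

Let $H$ be an oriented handlebody of genus $g\ge2$, let $\Sigma=\partial H$, and let $F=\pi_1H$. Automorphisms preserve orientation. An automorphism $f$ of $H$ is *irreducible* if $f|_\Sigma$ is pseudo-Anosov and $f$ preserves, up to isotopy, no compression body in $H$ with exterior boundary $\Sigma$ other than a collar and $H$ itself.

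We call $f$ *fully irreducible* if all its positive powers are irreducible. For example, this holds if $f|_\Sigma$ is pseudo-Anosov and either $g=2$ (Bonahon) or all positive powers of $f_*\in\mathrm{Out}(F)$ are irreducible; see [C1, §§1.1, 2.1].

### Previous results

Oertel [Oe] associated to an irreducible $f$ a pair of invariant measured laminations, a two-dimensional $\Lambda$ and a one-dimensional $\Omega$, with a growth rate $\lambda>1$. All three depend on choices. Carvalho called a pair *tight* if discs in leaves of $\Lambda$ minimize the transverse measure of $\Omega$ relative to their boundaries. He proved that a pair is tight if and only if its growth rate is minimal [C1, C2]. In particular, tight pairs exist.

These results were steps towards the main problem stated in [C1], which is to find canonical laminations. Carvalho and Oertel [CO, §1] note that even with minimal growth "it is not known whether the invariant laminations are unique in any sense". They name uniqueness of the tight $\Lambda$ up to isotopy as "the most optimistic goal". I know of no later work on this question.

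The theory of free group automorphisms does not answer it. Leaves of $\Omega$ may backtrack, and Fathi and Laudenbach found irreducible automorphisms with $f_*=1$ (see [C1, §1.1]).

### New results

As in Thurston's theory, we compare laminations by intersection numbers. A *meridian* is the isotopy class of an essential curve in $\Sigma$ bounding a disc in $H$. A *complete collection* consists of disjoint essential discs $P_j$ cutting $H$ into balls; parallel discs are allowed. A *spine* $\Gamma$ is the graph dual to a complete collection, with weights $\nu_j>0$ on its edges $e_j$. For a meridian $x$, put
$$i(x,\Gamma)=\min_D\sum_j\nu_j|D\cap e_j|,$$
where $D$ ranges over embedded discs bounded by $x$ and transverse to $\Gamma$.

Similarly, $i(x,\Omega)$ is the infimum of the $\Omega$-measures of discs bounded by $x$ and transverse to $\Omega$. The number $i(\Lambda,\Gamma)$ is the infimum of the weighted $\Lambda$-measures of graphs isotopic to $\Gamma$. Write $i(\Lambda,\Omega)$ for the total mass of the product measure on $\Lambda\cap\Omega$. Two pairs are *equivalent* if their functions $i(\cdot,\Omega)$ are proportional and their functions $i(\Lambda,\cdot)$ are proportional.

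**Theorem A.** *Let $f$ be fully irreducible. Suppose that $f_*$ has infinite order in $\mathrm{Out}(F)$, or that $g\le3$. Then for every tight pair $(\Lambda,\Omega)$, every meridian $x$ and every spine $\Gamma$,*
$$\lim_{n\to\infty}\frac{i(f^nx,\Gamma)}{\lambda^n}=\frac{i(x,\Omega)\,i(\Lambda,\Gamma)}{i(\Lambda,\Omega)}>0 .$$
*In particular, any two tight pairs of $f$ are equivalent.*

The surface analogue is Thurston's formula [FLP, Theorem 12.2].

**Theorem B.** *Let $f$ be any irreducible automorphism.*

1. *It has only finitely many equivalence classes of tight pairs.*
2. *For a tight pair, the stabilizer of the projective class of $i(\cdot,\Omega)$ in the handlebody group is virtually cyclic. Hence irreducible automorphisms with equivalent tight pairs have a common positive power.*

**Theorem C.** *In genus $50$ there is a fully irreducible $f$, with $f_*=1$, that has two inequivalent tight pairs. Their two-dimensional laminations are not isotopic, even after forgetting the measures.*

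So the hypothesis on $f_*$ in Theorem A cannot be dropped, and the "most optimistic goal" of [CO] fails. I do not claim that equivalent laminations are isotopic, or that genus 50 is minimal.

### Method

We cut least-area discs along arcs approximating an invariant lamination of $f|_\Sigma$. A martingale argument shows that a failure of uniqueness produces two disjoint complete disc systems, each reproducing itself under such cuts. This forces $f_*$ to have finite order. It also suggests the counterexample.

Several ideas are borrowed. The exchange argument is that of Meeks and Yau [MY]. Finding short meridians by surgery goes back to Casson and Long [CL]. The periodic sequences are modelled on Agol's [Ag], and the martingale argument on Blackwell's treatment of finite non-homogeneous chains [Bl].

## 2. Least-area discs

A *system* is a nonempty set of distinct meridians with disjoint representatives. It has at most $3g-3$ members. A system $Z$ spans a compression body in $H$, which is determined by the normal closure $\langle\!\langle Z\rangle\!\rangle\le\pi_1\Sigma$. This compression body is $H$ exactly when $Z$ is complete. Its fundamental group is residually finite, hence Hopfian. Therefore:

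> **(I)** If $f$ is irreducible and $fZ\subset\langle\!\langle Z\rangle\!\rangle$, then $Z$ is complete.

A *split* $z\to z'+z''$ of $Z$ replaces $z\in Z$ by meridians $z',z''\neq z$ such that $Z\cup\{z',z''\}$ is a system and $z,z',z''$ bound a pair of pants. Splits preserve completeness. A split is *additive* for a function $B$ if $B(z)=B(z')+B(z'')$. A *$y$-split* is one obtained by surgery along an arc of $y\setminus Z$, where the curve $y$ is in minimal position with $Z$.

Given a spine $\Gamma$, the *area* of a transverse surface is its weighted number of intersections with $\Gamma$.

**Lemma 1.** *Let $U$ be a disjoint union of least-area discs, and let $x$ be a meridian transverse to $\partial U$. Then $x$ bounds a least-area disc meeting $U$ only in arcs. In particular, disjoint meridians bound disjoint least-area discs.*

*Proof.* Choose a least-area disc $D$ for $x$ with the fewest circles of intersection with $U$, and suppose there are some. Each circle bounds a subdisc of $D$ and a subdisc of $U$. Consider the smallest area of all these subdiscs.

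If it is attained in $D$, it is attained by an innermost subdisc. Substituting that subdisc into $U$ shows that the corresponding subdisc of $U$ has no larger area. So the smallest area is always attained by an innermost subdisc of $U$. Substituting this into $D$ removes a circle without increasing area, a contradiction. ∎

Let $\mathcal A$ be the set of finite-valued pointwise limits of functions $i(\cdot,\Gamma)$.

**Lemma 2.** *Suppose $x$ bounds a disc meeting the edge dual to $P_j$ in $m_j$ points, where $\{P_j\}$ is a complete collection. Then every $B\in\mathcal A$ satisfies*
$$B(x)\le\sum_j m_jB(P_j).\tag{1}$$

*Proof.* We may assume $B=i(\cdot,\Gamma')$. A thin neighbourhood of the graph dual to $\{P_j\}$ is a concentric copy of $H$. Isotope $\Gamma'$ into it. The given disc meets this neighbourhood in $m_j$ copies of each $P_j$. Replace these by disjoint least-area discs for $\Gamma'$. ∎

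We record three consequences of (1).

* If $B(P_j)\le\nu_j$ for all $j$, then $B\le i(\cdot,\Gamma)$.
* The ratio of any two functions $i(\cdot,\Gamma)$ and $i(\cdot,\Gamma')$ is bounded.
* For every split, $B(z)\le B(z')+B(z'')$, because $z$ is a band sum of $z'$ and $z''$.

**Lemma 3.** *Let $y$ be a meridian crossing a system $Z$.*

1. *For each $B\in\mathcal A$, some $y$-split of $Z$ satisfies $B(z')+B(z'')\le B(z)+2B(y)$.*
2. *If $y$ is dual to an edge of least weight in $\Gamma$, some $y$-split is additive for $i(\cdot,\Gamma)$.*

*Proof.* There are finitely many $y$-splits, so we may assume $B=i(\cdot,\Gamma)$. Take disjoint least-area discs for $Z$, and a least-area disc $D$ for $y$ meeting them only in arcs. Surgery along an outermost half-disc of $D$ proves the first assertion. The new curves are essential because $y$ and $Z$ form no bigons.

In the second case $D$ meets $\Gamma$ exactly once. It has at least two outermost half-discs, so one of them has area zero. ∎

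Such surgeries reduce intersection numbers. Hence any two complete collections are joined by a chain of complete collections in which consecutive terms are nested. In particular, any two meridians are joined by a chain of consecutively disjoint meridians.

Now let $f|_\Sigma$ be pseudo-Anosov, with dilatation $\kappa$. Label its invariant measured geodesic laminations $\mathcal L,\mathcal L'$ so that $u=i(\cdot,\mathcal L)$ and $s=i(\cdot,\mathcal L')$ satisfy $u\circ f=\kappa u$ and $s\circ f=\kappa^{-1}s$. Put
$$\ell=u+s,\qquad u_n=u\circ f^n,\qquad s_n=s\circ f^n,\qquad \ell_n=\ell\circ f^n.$$
Both $u$ and $s$ are positive on curves, and $\ell$ is comparable to hyperbolic length. Thus each set $\{\ell\le R\}$ of curves is finite.

Fix a pants decomposition $\mathcal P$ by meridians and put $\|B\|=\max_{\mathcal P}B$. Let
$$\mathcal A_K=\{B\in\mathcal A: K^{-1}B\le B\circ f\le KB\}.$$
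This is a closed cone, invariant under composition with $f^{\pm1}$. Each $i(\cdot,\Gamma)$ lies in some $\mathcal A_K$.

**Lemma 4.** *There is a constant $C$ such that $B(x)\le C\ell(x)\|B\|$ for all $B\in\mathcal A$ and all $x$. If $f$ is irreducible, then for each $K$ and $x$ there is $c>0$ such that $B(x)\ge c\|B\|$ for all $B\in\mathcal A_K$.*

*Proof.* Surgery along $\mathcal P$ and induction give $B(x)\le(1+i(x,\mathcal P))\|B\|$. This proves the first assertion. It follows that $\{B\in\mathcal A_K:\|B\|=1\}$ is compact. So it suffices to show that its members have no zeros.

Suppose $B$ has a zero, and let $Z$ be a maximal system of zeros. A zero disjoint from $Z$ belongs to $Z$. By Lemma 3(1), a zero crossing $Z$ splits into two zeros with fewer intersections with $Z$. Hence all zeros lie in $\langle\!\langle Z\rangle\!\rangle$. The zero set is $f$-invariant, so $Z$ is complete by (I). Then $B=0$ by (1), a contradiction. ∎

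### Oertel's laminations

We recall the construction from [C2, §1.2]. One isotopes $f$ so that the concentric handlebodies $H_n=f^nH_0$ increase and exhaust the interior of $H$. One chooses a complete collection $\{E_i\}$ in $H_0$ such that $f(E_i)\cap H_0$ consists of $M_{ij}$ dual discs of the handle of $E_j$, with $M$ an irreducible matrix. Let $M\nu=\lambda\nu$ and $\mu M=\lambda\mu$ be positive eigenvectors. Let $\Gamma_0$ be the dual spine with weights $\nu$.

The measure of $\Omega=\bigcap H_n$ on a transverse disc is computed, for large $n$, by the spine $f^{-n}\Gamma_0$ with weights $\lambda^{-n}\nu$. The lamination $\Lambda$ meets the handle of $H_n$ dual to $f^nE_i$ in dual discs of total measure $\lambda^{-n}\mu_i$. Thus $i(\Lambda,\Omega)=\sum\mu_i\nu_i$, and
$$i(x,\Omega)=\lim_n\lambda^{-n}i(f^nx,\Gamma_0),\qquad i(\Lambda,\Gamma)=\lim_n\lambda^{-n}\sum_i\mu_i\,i(f^nE_i,\Gamma).\tag{2}$$

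Both sequences are nonincreasing by (1), and the first formula follows from the definition. For the second, any copy of $\Gamma$ lies in some $H_n$, where it meets each disc parallel to $f^nE_i$ with weight at least $i(f^nE_i,\Gamma)$. Conversely, by Lemma 1 we can isotope $\Gamma$ into $H_n$ so that all these bounds are attained.

If the pair is tight, then
$$i(E_i,\Omega)=\nu_i.\tag{3}$$
Indeed, any competing disc can be pushed into $H_0$ by an isotopy fixed near $\Omega$, so that its boundary is that of a leaf disc parallel to $E_i$.

## 3. Splitting along the boundary lamination

For a constant $C_0$, call a split $z\to z'+z''$ of $Z$ *admissible* if:

* **(A1)** $u(z')+u(z'')\le u(z)$;
* **(A2)** $s_n(z')+s_n(z'')\le s_n(z)+C_0$ for every $n$ such that $u_n(w)>s_n(w)$ for some $w\in Z$.

The hypothesis of (A2) holds for large $n$. So each system has only finitely many admissible splits.

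**Lemma 5.** *For a suitable $C_0$ the following holds. If $Z$ is a system and $y_m$ are meridians with $u(y_m)\to0$, then $y_m$ crosses $Z$ for large $m$. Moreover, every sequence of $y_m$-splits of $Z$ has a constant admissible subsequence.*

*Proof.* Use geodesic representatives. We claim there are $L,\varepsilon>0$ such that, if $u(w)>s(w)$ and $u(y)<\varepsilon$, then every segment of $y$ of length $L$ crosses $w$.

Otherwise take counterexamples $w_k,y'_k$ with $L=k$ and $\varepsilon=1/k$. After passing to a subsequence, $w_k/\ell(w_k)$ converges to a measured lamination $\xi$ with $u(\xi)\ge1/2$. The segments converge to a complete geodesic crossing neither $\xi$ nor $\mathcal L$. Since $\mathcal L$ is minimal and filling, the closure of this geodesic contains $\mathcal L$. Hence $u(\xi)=0$, a contradiction.

The curves of a $y$-split are formed from $z$ and two copies of an arc of $y\setminus Z$. Thus
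$$u(z')+u(z'')\le u(z)+2u(y).$$
If the claim applies to some $w\in Z$, this arc has length at most $L$. Then $s(z')+s(z'')\le s(z)+C_0$, where $C_0/2$ bounds the $\mathcal L'$-measure of geodesic segments of length $L$.

Apply this to $f^nZ$ and $f^ny_m$. For each fixed $n$, the $y_m$-splits satisfy (A2) once $m$ is large. Taking one $n$ for which the hypothesis of (A2) holds, we see that $y_m$ eventually crosses $Z$ and that only finitely many splits occur. Any split occurring infinitely often is admissible. ∎

Fix this $C_0$. Apply Lemma 3(2) to the spines $f^{-n}\Gamma$, and then apply Lemma 5. This gives:

> **(S)** Given a spine $\Gamma$, a system $Z$ and an infinite set of positive integers $n$, some admissible split of $Z$ is additive for $i(f^n\,\cdot\,,\Gamma)$ for infinitely many of these $n$.

Consider an infinite sequence $Z_0,Z_1,\dots$ of admissible splits. A curve of $Z_t$ has a multiset of *descendants* at each later time, obtained by replacing every copy of a split curve by its two pieces. We extend functions to multisets by summation. Let $\tau_n$ be the first time $t$ at which $u_n\le s_n$ on all of $Z_t$.

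**Lemma 6.** *The times $\tau_n$ are finite, nondecreasing, and tend to infinity. There are constants $C_1,R$, depending only on $f$, with the following properties. If $z\in Z_t$, $t\le\tau_n$, and $X$ is its multiset of descendants at time $\tau_n$, then:*

1. *$\ell_n(X)\le C_1\ell_n(z)$.*
2. *If $s_n(z)\le1$, then $\ell_n(X)\le R|X|/2$. In particular, at least half the members of $X$ have $\ell_n\le R$.*

*Proof.* At every time up to $\tau_n$, the descendants $X$ of $z$ satisfy
$$u_n(X)\le u_n(z),\qquad s_n(X)\le s_n(z)+C_0|X|.$$
If $|X|>\ell_n(z)$, at least half of them have $\ell_n\le2C_0+2$. On such curves $u_n$ is bounded below by a constant $c>0$ independent of $n$. So $|X|\le2u_n(z)/c$.

In either case $|X|$ is at most a constant times $\ell_n(z)$. Each split increases the total number of descendants of $Z_0$, so $\tau_n$ is finite, and the first assertion follows.

At time $\tau_n$ we have $\ell_n(X)\le2s_n(X)$. This gives the second assertion with $R=4(C_0+1)$. The remaining statements follow from $u_n/s_n=\kappa^{2n}u/s$. ∎

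The next proposition is the main step.

**Proposition 7.** *Let $f$ be irreducible, let $0\ne B\in\mathcal A_K$, and let $r$ be a function from meridians to $[0,1]$. Suppose every system has an admissible split that is additive for both $B$ and $rB$.*

*Then there are $k\ge1$, a system $W$, and a finite sequence of splits carrying $W$ into $f^{-k}W$, all additive for some $B\circ f^{-n}$. If $r$ is nonconstant, we can arrange that $W=W_{\rm red}\sqcup W_{\rm blue}$, where both parts are nonempty and each is carried into its own image under $f^{-k}$.*

*Proof.* By Lemma 4, $B>0$. Choose a system $Z_0$. If $r$ is nonconstant, choose it so that $r$ is nonconstant on $Z_0$; this is possible because meridians are joined by chains of disjoint meridians. Continue with an infinite sequence of splits as in the hypothesis.

Define a Markov chain $\zeta_t\in Z_t$, with $\zeta_0$ uniformly distributed. When the current curve $z$ splits, move to $z'$ or $z''$ with probabilities $B(z')/B(z)$ and $B(z'')/B(z)$. Otherwise stay put. Then $r(\zeta_t)$ is a bounded martingale, so it converges almost surely.

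If $r$ is nonconstant, the limit is not almost surely constant. Choose $\theta$, not an atom of the limit, such that the limit lies on each side of $\theta$ with positive probability. Colour a meridian red if $r>\theta$ and blue otherwise. If $r$ is constant, use a single colour. In both cases, the probability of a colour change after time $t$ tends to zero.

*Short curves carry definite probability.* Fix $z\in Z_t$ and let $n$ be large. Let $X$ be the descendants of $z$ at time $\tau_n$. Apply Lemma 6(2), and apply Lemma 4 to $B\circ f^{-n}$. We get
$$B(z)=B(X)\le \tfrac12CR\,|X|\,\|B\circ f^{-n}\|,$$
while the members with $\ell_n\le R$ have total $B$-value at least $\frac12c|X|\,\|B\circ f^{-n}\|$. Hence
$$\Pr\big(\ell_n(\zeta_{\tau_n})\le R\ \big|\ \zeta_t=z\big)\ge p,\tag{4}$$
where $p>0$ is independent of $z$, $t$ and $n$.

For each colour, choose $t$ and $z\in Z_t$ of that colour such that the conditional probability of a later colour change is less than $p/2$. By (4), there is $\delta>0$ with the following property. For all large $n$ and each colour, some curve $f^{-n}w$ of that colour has $\ell(w)\le R$ and $\Pr(\zeta_{\tau_n}=f^{-n}w)\ge\delta$.

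*A maximal recurring system.* Call a system $W$ with assigned colours *frequent* if it uses every colour and there are $\delta>0$ and a set $I\subset\mathbb N$ of positive upper density such that, for all $n\in I$ and $w\in W$:

* $f^{-n}w$ has the colour assigned to $w$;
* $\Pr(\zeta_{\tau_n}=f^{-n}w)\ge\delta$.

Frequent systems exist by the preceding paragraph and the pigeonhole principle. Choose one, $W$, of maximal cardinality. For some $k\ge1$, the set $I'=\{n\in I:n+k\in I\}$ has positive upper density.

For $n\in I'$, follow the descendants of $f^{-n}W$ from time $\tau_n$ to time $\tau_{n+k}$. Write the resulting system as $f^{-n-k}W_n$. By Lemma 6(1), all the $W_n$ lie in one finite set of curves. By Lemma 4, the transition probabilities to these descendants are therefore bounded below independently of $n$. So for large $n$ each descendant has the colour of its ancestor.

Pass to a subset of $I'$ of positive upper density on which $W_n$, with its colours, is a fixed $W'$. The integers $n+k$ show that $W\cup W'$ is frequent. By maximality, $W'\subset W$, with matching colours. Now apply $f^n$ to the splits of descendants of $f^{-n}W$, for one such $n$. ∎

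**Lemma 8.** *If $f$ is fully irreducible and the two-colour conclusion of Proposition 7 holds, then $g\ge4$ and $f_*$ has finite order.*

*Proof.* Applying (I) to $f^k$ shows that $W_{\rm red}$ and $W_{\rm blue}$ are both complete. So each colour is complete throughout the sequence of splits. The colours never share a curve, since they would then share a final descendant.

At least one split occurs, because $f$ has no periodic curve. The split curve and the resulting system together give at least $2g+1$ disjoint meridians. Thus $2g+1\le3g-3$, so $g\ge4$.

Call a map between coloured graphs *coloured* if it sends vertices to vertices and each edge to a possibly trivial path of its own colour. For a split from $Z$ to $Z'$, the dual graph of $Z\cup Z'$ collapses onto the dual graphs of both $Z$ and $Z'$. The collapse onto the graph of $Z'$ contracts one edge. One endpoint of that edge, dual to the pair of pants, meets only one colour. So this collapse has a coloured homotopy inverse.

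Compose these maps, together with the collapse corresponding to the final inclusion in $f^{-k}W$. We obtain a coloured self-map of the dual graph of $W$ representing $f_*^{-k}$.

The red edges form a forest, because the blue discs cut $H$ into balls. Likewise the blue edges form a forest. A coloured self-map is therefore determined up to homotopy by its action on vertices. There are finitely many such actions, so $f_*$ has finite order. ∎

## 4. Proof of Theorem A

**Step 1: asymptotic independence of the spine.** For meridians $x,y$ put
$$\psi_n(\Gamma)=\log i(f^nx,\Gamma)-\log i(f^ny,\Gamma).$$
We show that, for any two spines,
$$\psi_n(\Gamma)-\psi_n(\Gamma')\longrightarrow0.\tag{5}$$

First fix the graph and vary its weights $\nu_j$. For almost every $\nu$ the weights are linearly independent over $\mathbb Q$. For such $\nu$, the intersection counts $m_j(z)$ of a least-area disc depend only on its boundary $z$, and
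$$r_j(z):=\frac{\partial\log i(z,\Gamma)}{\partial\log\nu_j}=\frac{\nu_jm_j(z)}{i(z,\Gamma)}\in[0,1].$$
Moreover, a split additive for $i(\cdot,\Gamma)$ is additive for each $m_j$.

Suppose $r_j(f^nx)-r_j(f^ny)$ does not tend to zero. Pass to a subsequence along which $r_j\circ f^n$ converges to a nonconstant function $r$, and $i(f^n\,\cdot\,,\Gamma)$, normalized to have norm one, converges to some $B\in\mathcal A_K$. By (S), the pair $B,r$ satisfies the hypothesis of Proposition 7. Lemma 8 then contradicts our assumption on $f$.

Thus the $\psi_n$, as functions of $(\log\nu_j)$, are uniformly Lipschitz, and their gradients tend to zero almost everywhere. By dominated convergence, every locally uniform limit of $\psi_n-\psi_n(\Gamma')$ has zero distributional gradient, and so vanishes. This proves (5) for a fixed graph.

Next, suppose the complete collection dual to $\Gamma$ is contained in a larger one. Give each disc $P$ of the larger collection the weight $i(P,\Gamma)$. By two applications of Lemma 2, the new spine defines the same function as $\Gamma$. Complete collections are connected by inclusions, so (5) holds in general.

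**Step 2: projective convergence.** Let $A$ be a subsequential limit of the normalized functions $i(f^n\,\cdot\,,\Gamma)$. It is positive by Lemma 4. Taking $\Gamma'=f^{-1}\Gamma$ in (5) gives $A\circ f=\rho A$ for some $\rho>0$.

Apply Proposition 7 to $A$, with $r$ constant. We obtain $k$ and a system $W$, which is complete by (I). Counting descendants gives a nonnegative matrix $N$ such that
$$B(f^kw)\le\sum_{w'\in W}N_{ww'}B(w')\qquad(B\in\mathcal A,\ w\in W),\tag{6}$$
with equality for $B=A$.

Let $\Gamma_W$ be dual to $W$ with weights $A|_W$, and put $B_0=i(\cdot,\Gamma_W)$. By Lemma 2, $B_0\ge A$, with equality on $W$. By (6) and Lemma 2, $B_0\circ f^k\le\rho^kB_0$. Hence $\rho^{-km}B_0\circ f^{km}$ decreases to a positive function.

For any spine $\Gamma$, use (5) to compare $\Gamma_W$ with $f^{-j}\Gamma$, for $0\le j<k$. It follows that the whole sequence $i(f^n\,\cdot\,,\Gamma)$ converges projectively to this same function. The common projective limit must be $A$.

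**Step 3: the scale.** Put $v_n=\rho^{-n}i(f^n\,\cdot\,,\Gamma)$ and $c_n=\max_Wv_n/A$. By (6), $c_{n+k}\le c_n$. By Lemma 2, $A$ is at most a constant times $i(\cdot,\Gamma)$, so $c_n$ is bounded away from zero. By projective convergence,
$$\frac{v_{n+1}(x)}{v_n(x)}=\frac{v_n(fx)}{\rho\,v_n(x)}\longrightarrow1.$$
The limits of $c_n$ along the residue classes modulo $k$ therefore agree. Call their value $a(\Gamma)>0$. We have proved
$$\rho^{-n}i(f^nx,\Gamma)\longrightarrow A(x)\,a(\Gamma).$$

Now take any tight pair. Equations (2) and (3) give $\lambda=\rho$ and
$$i(x,\Omega)=A(x)a(\Gamma_0),\qquad i(\Lambda,\Gamma)=a(\Gamma)\sum_i\mu_iA(E_i),\qquad i(\Lambda,\Omega)=a(\Gamma_0)\sum_i\mu_iA(E_i).$$
Theorem A follows. ∎

## 5. Proof of Theorem B

Take a tight pair and put $A=i(\cdot,\Omega)$. By (2), (3) and Lemma 4, $A$ is positive, lies in $\mathcal A$, and satisfies $A\circ f=\lambda A$.

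**Finiteness.** By (S), every system has an admissible split additive for $A$. Start from $\{E_1\}$ and apply Lemma 6(2). We obtain a descendant $f^{-n}w$ with $\ell(w)\le R$. There are finitely many possibilities for $w$, so it suffices to show that $w$ determines the equivalence class.

Let $B\ge0$ be any function satisfying the inequalities (1) and $B\circ f=\lambda B$. Put $c=\max_iB(E_i)/\nu_i$. By (1) and (2), $B\le cA$. Also $\lambda B(E_i)\le\sum_jM_{ij}B(E_j)$, so irreducibility of $M$ forces $B(E_i)=c\nu_i$ for every $i$. By subadditivity, the equality $B=cA$ passes to both pieces of an $A$-additive split. Hence
$$\max\frac BA=\frac{B(w)}{A(w)}=\frac{\sum_i\mu_iB(E_i)}{\sum_i\mu_i\nu_i}.\tag{7}$$

Suppose a second tight pair, with function $A'$, gives the same $w$. Both pairs have the minimal growth rate $\lambda$. By (7), $A'/A$ attains both its maximum and its minimum at $w$, so it is constant.

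For a spine $\Gamma$, the sequence $\lambda^{-n}i(f^n\,\cdot\,,\Gamma)$ is pointwise bounded. A limit point $B$ of its Cesàro means satisfies (1) and $B\circ f=\lambda B$. By (2) and (7),
$$i(\Lambda,\Gamma)=i(\Lambda,\Omega)\,B(w)/A(w).$$
The same $B$ serves for the second pair. So the pairs are equivalent.

**Stabilizers.** Suppose an automorphism $h$ with pseudo-Anosov boundary map satisfies $A\circ h=A$. Use Lemmas 5 and 6 for $h$ in place of $f$; they do not require irreducibility.

Apply Lemma 3(1) to the curves $h^{-m}y$. Every system then has an $h$-admissible split with $A(z')+A(z'')\le A(z)+2A(y)$. We can make $A(y)$ arbitrarily small, and there are finitely many admissible splits. So one of them is additive.

Split a single curve indefinitely in this way. The number of descendants tends to infinity, while their total $A$-value is constant. By Lemma 6(2) and $h$-invariance, at time $\tau_n$ at least half of them have $A$-value at least $\min_{\ell\le R}A>0$, for all large $n$. This is a contradiction.

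Thus the scaling homomorphism from the projective stabilizer of $A$ to $\mathbb R_{>0}$ has no pseudo-Anosov element in its kernel. A subgroup of the mapping class group of $\Sigma$ containing a pseudo-Anosov element is either virtually cyclic or contains a free group of rank two whose nontrivial elements are pseudo-Anosov [Iv]. The second case is impossible, because commutators lie in the kernel. ∎

## 6. Proof of Theorem C

We realize the configuration of Lemma 8. First we construct a periodic sequence of weighted graphs. Then we realize it by disc systems whose weights are exactly their least areas. Finally we arrange irreducibility.

### 6.1. A periodic sequence of graphs

Let $V=\mathbb Z/51$. Consider graphs that are the union of a red and a blue spanning tree on $V$, with positive edge weights. They have rank 50. Such a graph is *balanced* if, at each vertex, each incident weight is strictly less than the sum of the others. Balanced graphs have all valences at least three.

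Let $x=vv'$ and $y=vw$ be distinct edges of the same colour. *Sliding $y$ over $x$* replaces $y$ by an edge $v'w$ of the same weight, and adds the weight of $y$ to that of $x$. Call $v$ the *source* of the slide. Sending $y$ to the path $vv'w$ identifies the fundamental groups of the two graphs.

**Lemma 9.** *There is a sequence of slides $G_0,G_1,\dots,G_T=G_0$, with weights $\nu_t$, such that:*

1. *every $(G_t,\nu_t)$ is balanced, and $\nu_T=\lambda\nu_0$ for some $\lambda>1$;*
2. *every vertex is the source of a slide;*
3. *no nontrivial proper subgroup of $\pi_1G_0$ is, for every $t$, conjugate to the fundamental group of a connected subgraph of $G_t$.*

*Proof.* The *red cycle* has edges $e_j=\{2j,2j+1\}$, $j\in\mathbb Z/51$. The *blue cycle* is its image under the permutation $\iota(v)=35v+8$. Modulo 17, $\iota e_j$ agrees with $e_{j+4}$. So for each $j$ the eight edges
$$e_{j-2},\ e_{j-1},\ e_j,\ e_{j+1}\quad\text{and their }\iota\text{-images}\tag{8}$$
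are pairwise disjoint.

There are 51 stages. At the start of stage $j$, the red tree is the red cycle minus $e_{j-1}$. The blue tree is its $\iota$-image, with the same weights. Call $e_j$ the *runner*. Deleting it from the red tree leaves two paths, one of which has vertex set $\{2j-1,2j\}$.

The stage has rounds $q=1,\dots,20$. In round $q$, slide each end of the runner around its path and back to its starting point, crossing $e_{j+1}$ twice and every other edge $2q$ times. At the end of round 20, also slide each end once along its path to the opposite endpoint. The runner then occupies $e_{j-1}$, as required for stage $j+1$. After each red round, perform its $\iota$-image in blue. Property 2 is clear.

*Weights.* Let $\mathcal K_j$ be the closed convex cone of nonnegative red weights for which there is $h\ge0$ such that:

* all weights are at most $1.1h$;
* all weights other than those of $e_{j-2}$ and $e_j$ are at least $h$;
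* the weight $\epsilon$ of the runner lies in $[h/20,h/4]$.

During the stage, $e_{j+1}$ gains $41\epsilon$, and every other edge except the runner gains $h'=421\epsilon$. Since $1.1h\le22\epsilon$, the next runner ends with weight in $[41\epsilon,63\epsilon]$, and those other edges end with weights in $[421\epsilon,443\epsilon]$. So the stage maps $\mathcal K_j$ linearly into $\mathcal K_{j+1}$, and takes nonzero vectors to positive vectors. Brouwer's theorem gives a positive eigenvector $\nu_0$ for the composite of the 51 stages. Total weight increases, so its eigenvalue $\lambda$ exceeds 1.

Every vertex meets at least three cycle edges outside the list (8). During round $q$ these are present and have weight at least $h+\epsilon(q^2-q)$. Every edge has weight at most
$$1.1h+\epsilon(q^2+q+1)<2\big(h+\epsilon(q^2-q)\big).$$
The inequality holds because $-q^2+3q+1\le3$ for integers $q$, and $3\epsilon<0.9h$. This proves property 1.

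*Subgroups.* Suppose a nontrivial subgroup is represented, for every $t$, by a connected subgraph $\Delta_t\subset G_t$ with no vertices of valence one. Let $S$ be the set of vertices meeting both colours in $\Delta_t$. The red components of $\Delta_t$ partition $S$ into *red blocks*, and similarly for blue. Each component is the subtree spanned by its block, and each block has at least two elements.

These data do not depend on $t$. To see this, let $\Theta$ be the graph with a red vertex, a blue vertex, and one edge joining them for each $v\in V$. Map $v\in G_t$ to the midpoint of the corresponding edge, and route each edge of $G_t$ through the vertex of its colour. These maps are homotopy equivalences compatible with slides. The Stallings core of the subgroup over $\Theta$ has edge set $S$, and its vertices are the blocks.

Choose distinct $v,v'$ in one red block. Choose $j$ such that $\{2j-1,2j\}$ contains $v$ but not $v'$. Throughout the first red round of stage $j$, the runner lies in the subtree spanned by this block. Its ends visit every vertex, while the blue tree stays fixed. Hence every vertex of the blue part of $\Delta_t$ belongs to this red block.

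So there is only one red block, and by symmetry only one blue block. The same argument now shows that $S$ is the vertex set of a subpath of the blue tree at the start of stage $j$. Thus $S$ is an interval in the blue cycle, and likewise in the red cycle.

If $S\neq V$, either $S$ or its complement is a common interval with $b\le25$ vertices. As a red interval it contains $\max(b-16,0)$ edges of the blue cycle. As a blue interval it contains $b-1$ of them. So $b=1$, and $S=V\setminus\{v_0\}$.

But then the argument above applies to every $j$. It shows that $v_0$ is an endpoint of the blue path at the start of every stage, that is, $v_0\in\iota e_{j-1}$ for all $j$. This is impossible. Hence $S=V$, the core is $\Theta$, and the subgroup is the whole group. ∎

Extend the sequence to all $t\in\mathbb Z$ by $G_{t+T}=G_t$ and $\nu_{t+T}=\lambda\nu_t$. Multiplying red weights by $a$ and blue weights by $b$ preserves property 1, for $(a,b)$ in a small compact neighbourhood $\mathcal U$ of $(1,1)$.

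### 6.2. Realization by least-area discs

Let $Z_0$ be a complete system in the genus 50 handlebody, with dual graph $G_0$. A complete system cuts $\Sigma$ into planar *pieces*, one for each vertex.

To realize a slide of $y$ over $x=vv'$, choose a curve $z$ in the piece at $v$ that cuts off a pair of pants with $x$ and $y$. Replace $x$ by $z$. We say that the piece at $v$ is *cut along $z$*. The pair of pants is attached to the piece at $v'$, which is thereby *enlarged along $x$*.

This gives systems $Z_0,\dots,Z_T$. Choose an automorphism $f$ taking $Z_0$ to $Z_T$ and respecting all labels. Put $Z_{t+T}=fZ_t$. Call these data a *realization*. The outer automorphism $f_*$ is represented by a coloured map fixing all vertices, so $f_*=1$.

For non-peripheral curves in a piece, use the distance in the graph whose edges join disjoint curves. In a four-holed sphere, distinct curves are then at infinite distance. Call a realization *$D$-separated* if, whenever a piece is enlarged along $x$ and its next change is a cut along $z$, the distance from $x$ to $z$ exceeds $D$.

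Let $\Gamma_{a,b}$ be the spine dual to $Z_0$, with weights $a\nu_0$ on red edges and $b\nu_0$ on blue edges.

**Lemma 10.** *There is $D$ such that, for every $D$-separated realization, every $(a,b)\in\mathcal U$, every $t\ge0$ and every $z\in Z_t$,*
$$i(z,\Gamma_{a,b})=\begin{cases}a\,\nu_t(z)&\text{if }z\text{ is red},\\ b\,\nu_t(z)&\text{if }z\text{ is blue}.\end{cases}$$

*Proof.* Absorb $a,b$ into the weights and put $B=i(\cdot,\Gamma_{a,b})$. By periodicity there is $\eta>0$, uniform over $\mathcal U$, such that every weight occurring at a time in $[t-T,t]$ is at least $\eta$ times the total weight at time $t$. Take $D=\eta^{-1}+2$.

An essential curve $c$ in a piece, possibly peripheral, divides the boundary components into two sets. Let $\omega(c)$ be the smaller of their total weights. By balance, $\omega=\nu_t$ on peripheral curves. The function $\omega$ is subadditive under splits within the piece. If $B=\nu_t$ on $Z_t$, then band sums give $B\le\omega$. Call $c$ *cheap* if $B(c)<\omega(c)$.

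We prove by induction on $t$ that $B=\nu_t$ on $Z_t$, and that a piece has no cheap curves at time 0 or immediately after a cut.

*Time 0.* Lift $c$ and a spanning disc to the universal cover. Let $\tilde v$ be the vertex of the lifted spine corresponding to the piece containing $\tilde c$. The disc separates $\tilde v$ from all ends of the tree on one side of $\tilde c$. So it meets every ray from $\tilde v$ whose first edge is on that side.

By balance and induction on depth, a finite set of edges meeting every ray that starts with an edge $e$ has total weight at least that of $e$. Hence $B(c)\ge\omega(c)$.

*Enlargements.* Suppose a piece $Y$ is obtained from $Y'$ by attaching a pair of pants along $x$. Let $y,z$ be its other boundary curves, and suppose we know that $B(z)=B(x)+B(y)$. Let $\alpha$ be the arc in the pair of pants from $z$ to itself that separates $x$ from $y$.

The band sum $D_z$ of disjoint least-area discs for $x$ and $y$ has least area. A cross-section of the band is a half-disc of area zero, bounded by $\alpha$ and an arc in $D_z$.

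Let $c\subset Y$ meet $\alpha$ minimally and nontrivially. By Lemma 1, $c$ bounds a least-area disc disjoint from $D_z$. Remove its circles of intersection with the half-disc, which does not increase area. Then perform surgery along an outermost arc of the half-disc. This splits $c$ additively into curves of $Y$ meeting $\alpha$ fewer times.

Repeating this, we split every curve of $Y$ additively into copies of $y$ and curves of $Y'$. In particular,
$$\inf_YB\ge\min\big(\inf_{Y'}B,\ B(y)\big).$$
Each piece is cut at least once per period. Going back to its last cut, or to time 0, we conclude that $B$ is at least $\eta$ times the current total weight on every curve of $Y$.

If a cheap curve splits additively, one of the two new curves is cheap. Its $B$-value is smaller by at least $\eta$ times the total weight. So after at most $\eta^{-1}$ such splits we reach a cheap curve in $Y'$. Cheap curves are non-peripheral. Therefore every cheap curve of $Y$ is within distance $\eta^{-1}+1$ of $x$.

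*Cuts.* Suppose a piece is cut along $z$. If its last change was an enlargement at a positive time, $D$-separation shows that neither $z$ nor any curve disjoint from $z$ is cheap. Otherwise the piece has no cheap curves at all.

In both cases $B(z)=\omega(z)$, and this equals $\nu_{t+1}(z)$ by balance at time $t+1$. The function $\omega$ is unchanged on the remaining piece, so that piece has no cheap curves. This also supplies the equality needed for the simultaneous enlargement, and completes the induction. ∎

### 6.3. Irreducibility

Let $\mathcal T$ be the group of mapping classes of $H$ with trivial image in $\mathrm{Out}(F)$. It is generated by twists about meridians [Lu].

By Schottky uniformization, the boundary of the universal cover of $H$ is $S^2\setminus\partial F$. Each $\phi\in\mathcal T$ has a unique lift $\tilde\phi$ commuting with $F$. This lift extends by the identity over $\partial F$. So four distinct points $Q=(\xi,\xi';\eta,\eta')$ of $\partial F$ give a homomorphism from $\mathcal T$ to the pure mapping class group of $S^2\setminus Q$.

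That group is generated by three twists, one for each partition of the points into pairs, subject only to the relation that their product is 1. Send twists of types
$$\xi\xi'|\eta\eta',\qquad \xi\eta|\xi'\eta',\qquad \xi\eta'|\xi'\eta$$
to $0$, $1$ and $-1$ respectively. This defines a homomorphism $\beta_Q:\mathcal T\to\mathbb Z$.

For the twist $\mathrm{tw}_c$ about a meridian or a system $c$, we have
$$|\beta_Q(\mathrm{tw}_c)|=\#\{\text{lifts of }c\text{ separating }\xi\text{ from }\xi'\text{ and }\eta\text{ from }\eta'\}.\tag{9}$$
Indeed, only finitely many lifts are essential and non-peripheral in $S^2\setminus Q$. They are disjoint, hence all isotopic there.

Call a subgroup $F'<F$ a *test subgroup* if it is nontrivial, proper, finitely generated and malnormal. Distinct cosets of $F'$ then have disjoint limit sets. An *$F'$-quadruple* is a quadruple with $\xi,\xi'$ in the limit set of one coset and $\eta,\eta'$ in that of another.

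**Lemma 11.** *Let $\phi\in\mathcal T$. If every test subgroup $F'$ has an $F'$-quadruple with $\beta_Q(\phi)\ne0$, then $\phi$ is fully irreducible.*

*Proof.* The hypothesis is inherited by positive powers, so we may pass to powers freely. If $\tilde\phi$ fixes a curve of type $\xi\xi'|\eta\eta'$ in $S^2\setminus Q$, it is a power of the twist about that curve, and $\beta_Q(\phi)=0$.

Suppose first that $\phi$ preserves $\langle\!\langle Z\rangle\!\rangle$ for an incomplete system $Z$. Let $F'$ be the fundamental group of a component of $H$ cut along $Z$ that is not a ball. This is a nontrivial proper free factor, hence a test subgroup.

For any $F'$-quadruple, no lift of $Z$ separates either pair, and some lift $\tilde z$ separates one pair from the other. In $S^2\setminus Q$, every lift of $Z$ is therefore trivial or isotopic to $\tilde z$. So $\tilde\phi(\tilde z)$ lies in the normal closure of $\tilde z$. By Dehn's lemma it bounds a disc in the complement of the rational tangle determined by $\tilde z$. A rational tangle has only one such essential curve. Thus $\tilde\phi$ fixes $\tilde z$, and $\beta_Q(\phi)=0$ for every $F'$-quadruple, a contradiction.

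Suppose next that a power of $\phi$ fixes an essential curve $\gamma\subset\Sigma$. By the first case, $\gamma$ is not a meridian. Let $F'$ be the maximal cyclic subgroup containing its image in $F$.

The two pairs of an $F'$-quadruple are the endpoints of two disjoint lifts of $\gamma$. A power of $\tilde\phi$ preserves both lifts, and hence the core of the annulus complementary to their closures. Again $\beta_Q(\phi)=0$, a contradiction. So $\phi|_\Sigma$ is pseudo-Anosov. ∎

**Lemma 12.** *For every $D$ there is a $D$-separated realization with $f$ fully irreducible.*

*Proof.* Fix a realization $(Z^0_t,f_0)$. For $0\le t<T$, let $\phi_t$ be any product of twists about curves in pieces of $Z^0_t$. All such curves are meridians. Then
$$Z_t=\phi_0\cdots\phi_{t-1}Z^0_t,\qquad f=\phi_0\cdots\phi_{T-1}f_0$$
is another realization. We choose the $\phi_t$ in three steps.

*Step 1.* For each $t$, each piece of $Z_t^0$, and each partition of its boundary components into two nonempty sets, choose a curve inducing that partition. Let $\mathcal C$ be the resulting finite list.

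Let $F'$ be a test subgroup. By Lemma 9(3), its Stallings core fails to embed in some $G_t$. So the translates of its minimal subtree belonging to two distinct cosets pass through a common vertex of $\tilde G_t$. Choose a line through this vertex in each translate.

Each line uses two half-edges at the vertex, and some partition of the half-edges separates both pairs. By (9), the endpoints of the lines form an $F'$-quadruple $Q$ with $\beta_Q(\mathrm{tw}_c)\ne0$ for some $c\in\mathcal C$.

Only finitely many conjugacy classes of test subgroups have a core covering each edge of $G_0$ at most once. Choose such a quadruple for each of these classes. Take the $\phi_t$ to be products of powers of twists about the curves of $\mathcal C$. For each chosen $Q$, the number $\beta_Q(f)$ is a nonconstant affine function of the exponents. Choose the exponents so that all these numbers are nonzero.

*Step 2.* Let $o(Q)$ be the number of edges shared by the lines $(\xi,\xi')$ and $(\eta,\eta')$ in $\tilde G_0$. By (9), $|\beta_Q(\mathrm{tw}_{Z_0})|=o(Q)$.

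Lifts of a fixed disc have bounded diameter. So the number of them meeting both lines is at most a constant times $o(Q)+1$. Writing the current $f$ as a product of meridian twists, we obtain $C_2$ such that
$$|\beta_Q(f)|\le C_2(o(Q)+1)\quad\text{for all }Q.$$

Multiply $\phi_0$ by $\mathrm{tw}_{Z_0}^{\,n}$, with $n>2C_2$. Now $\beta_Q(f)\neq0$ whenever $o(Q)\ge1$. Every test subgroup whose core covers an edge of $G_0$ twice has such a quadruple. The quadruples chosen in Step 1 have $o(Q)=0$, so their values are unchanged. Thus $f$ satisfies the hypothesis of Lemma 11.

*Step 3.* The piece cut at time $t$ has at least four boundary components. Let $\chi_t$ be the commutator of the twists about two curves filling it. By Thurston's construction [FLP, Exposé 13], $\chi_t$ is pseudo-Anosov on that piece. Replace every $\phi_t$ by $\phi_t\chi_t^m$. This changes no $\beta_Q(f)$.

Extend the $\phi_t$ by $\phi_{t+T}=f_0\phi_tf_0^{-1}$. Suppose a piece of $Z^0_{t'}$ has just been enlarged along $x$, and its next change is a cut along $z$ at time $t$. The corresponding distance in the new realization is the distance from $x$ to $\phi_{t'}\cdots\phi_t(z)$.

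Of the maps $\chi_{t'},\dots,\chi_t$, only the last acts on this piece. Pseudo-Anosov orbits escape to infinity in the curve graph [MM], and in a four-holed sphere they are injective. So for large $m$ all these distances exceed $D$, there being finitely many up to periodicity. ∎

### 6.4. Conclusion

Choose $D$ as in Lemma 10 and a realization as in Lemma 12.

The 50 red curves of $Z_0$ form a complete system, since the blue edges form a spanning tree. Each red slide is a band sum. Performing these band sums in successive concentric handlebodies gives the data of Oertel's construction for $f$. Its incidence matrix $M$ is the product of the red slide matrices, so the red weights form a positive eigenvector with eigenvalue $\lambda$.

Every power of $M$ is irreducible. Otherwise a proper subsystem $W$ of the red system would satisfy $f^nW\subset\langle\!\langle W\rangle\!\rangle$, contrary to (I). Thus $M$ is primitive. We obtain a pair $(\Lambda_{\rm red},\Omega_{\rm red})$ with growth rate $\lambda$. The blue curves give a second pair with the same growth rate.

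Any pair with growth rate $\lambda'$ gives $i(f^nx,\Gamma)=O(\lambda'^{\,n})$, by (2). Lemma 10 therefore shows that $\lambda'\ge\lambda$. Both our pairs have minimal growth, so both are tight by [C2].

By (2) and Lemma 10, there are constants $c,c'>0$ such that
$$i(\Lambda_{\rm red},\Gamma_{a,b})=ca,\qquad i(\Lambda_{\rm blue},\Gamma_{a,b})=c'b\qquad\text{for }(a,b)\in\mathcal U.$$
These functions are not proportional, so the pairs are inequivalent.

The one-dimensional laminations differ as well. By (3), $i(\cdot,\Omega_{\rm red})$ equals $\nu_0$ on the red curves of $Z_0$. Comparison with $\Gamma_{1,b}$ for $b>1$, using Lemmas 2 and 10, shows that it strictly exceeds $\nu_0$ on the blue curves. For $\Omega_{\rm blue}$ the roles are reversed.

Finally, consider any transverse measure on $\Lambda_{\rm red}$. Its masses $\mu^{(n)}$ on the handles of $H_n$ satisfy $\mu^{(n)}=\mu^{(n+1)}M$. Since $M$ is primitive, they are a fixed multiple of $\lambda^{-n}\mu$. The derivation of (2) uses only these masses. Hence the unmeasured lamination $\Lambda_{\rm red}$ determines $i(\Lambda_{\rm red},\cdot)$ up to scale. It cannot be isotopic to $\Lambda_{\rm blue}$. ∎
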